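\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{mathtools,amsthm,amssymb,enumerate,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\tp}{tp}
\newcommand{\CL}{\mathsf{C}}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\fS}{\mathfrak{S}}

\title{Bounded Weisfeiler--Leman dimension for groups with abelian Sylow subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Weisfeiler--Leman dimension of a finite group measures how many variables are needed to describe it in first-order logic with counting. In 2023 Brachter proved that groups of order $n$ with abelian Sylow towers have dimension $O(\log\log n)$. Whether the dimension is bounded has remained open, even for coprime extensions of an abelian group by an elementary abelian group. We prove that an absolute bound holds for all groups with abelian Sylow subgroups, solvable or not. The main ingredient is a theorem on the simultaneous equivalence of arbitrarily many group codes.
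\end{abstract}

\section{Introduction}

The \emph{$k$-dimensional Weisfeiler--Leman algorithm} colours the $k$-tuples of elements of a structure by repeated counting, and for fixed $k$ it runs in polynomial time. Brachter and Schweitzer~\cite{bs} defined the \emph{Weisfeiler--Leman dimension} of a finite group $G$ as the least $k$ for which this algorithm distinguishes $G$ from every group not isomorphic to it. Let $\CL^k$ denote first-order logic with counting quantifiers and $k$ reusable variables, and write $G\equiv_k G'$ if $G$ and $G'$ satisfy the same sentences of $\CL^k$. Up to a constant factor, the dimension of $G$ is the least $k$ such that $G\equiv_kG'$ implies $G\simeq G'$, whichever version of the algorithm is used~\cite{cfi,bs}.

A group of order $n$ has dimension $O(\log n)$; the worst case over all groups is the subject of the recent preprint~\cite{tight}. A polynomial-time isomorphism test for all groups has also been announced~\cite{poly}, but such a test does not by itself bound the dimension of any class.

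An \emph{A-group} is a finite group whose Sylow subgroups are all abelian. Babai and Qiao~\cite{bq} gave a polynomial-time isomorphism test for the A-groups that have a Sylow tower, known as groups with \emph{abelian Sylow towers}, and Skresanov~\cite{skresanov} extended it to solvable A-groups. Both tests compute with permutation groups. Less is known about the dimension. Grochow and Levet~\cite{gl} showed that it is bounded for coprime extensions $N\rtimes H$ in which $N$ is abelian and $H$ has a bounded number of generators. Without a restriction on generators, the best bound we know of is due to Brachter.

\begin{proposition}[\cite{brachter}]\label{loglog}
Groups of order $n$ with abelian Sylow towers have Weisfeiler--Leman dimension $O(\log\log n)$.
\end{proposition}

Levet~\cite[Subsection~1.1]{levet} records as open whether this can be improved to a constant, even for coprime extensions $N\rtimes H$ with $N$ abelian and $H$ elementary abelian. Our main result answers the question for all A-groups.

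\begin{theorem}\label{main}
There is an absolute constant $k$ such that if $G$ is an A-group and $G'$ is any group with $G\equiv_kG'$, then $G\simeq G'$. Thus A-groups have bounded Weisfeiler--Leman dimension.
\end{theorem}

Solvability is not assumed, and there is no restriction on the exponent, the number of prime divisors or the Frattini subgroup.

The following example shows the main difficulty. Take a chain of binary codes $D_1\le\dots\le D_r\le\mathbb{F}_2^m$. Map an abelian $2$-group $P$ onto $D_r$ so that its cyclic generators of order $2^t$ go to a basis of $D_t$ modulo $D_{t-1}$, and let $P$ act on $\mathbb{F}_3^m$ by sign changes. Two groups $\mathbb{F}_3^m\rtimes P$ of this kind are isomorphic exactly when one permutation of coordinates matches all $r$ codes, although their Frattini quotients depend only on $D_r$. A single code becomes a graph once an information set is chosen, as in Babai's algorithm for code equivalence~\cite{bcgq}. But $r$ is unbounded, so we cannot spend a variable on an information set for each code.

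We therefore need a result on many codes at once. A \emph{code system} consists of a finite coloured set $V$, finite groups $H_v$ depending only on the colour of $v\in V$, and a list of subgroups $D_\alpha\le\prod_vH_v$, called \emph{codes}, whose projections to each $H_v$ are normal. We regard it as a structure with three sorts: the points of $V$, the subsets of $V$, and the \emph{words} $w\in\prod_vH_v$. Its relations are the colours, membership, the relations ``$w_v=a$'' for each letter $a$, and the predicates $D_\alpha$. An \emph{equivalence} of two systems is a colour-preserving bijection $V\to V'$ carrying each $D_\alpha$ onto $D'_\alpha$.

\begin{theorem}\label{codes}
There is an absolute constant $k$ such that any two code systems that satisfy the same sentences of $\CL^k$ are equivalent.
\end{theorem}

To prove Theorem~\ref{codes}, we repeatedly break symmetry by attaching labels to nested subsets of $V$. The number of steps is unbounded, but all the labels can be stored in boundedly many subsets. When no further step is possible, the definable binary relations come from a tree. The argument uses Babai's distinguishing numbers~\cite{babai}, and the resulting decomposition is similar in spirit to that of Goldberg~\cite{goldberg}. We then show that every code is invariant under all automorphisms of this tree, so information sets are only ever needed for one code at a time.

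To deduce Theorem~\ref{main}, we attach to an A-group a code system whose coordinates are the types of its chief factors. As in~\cite{skresanov}, we use that $p$-elements centralize normal $p$-sections, so that the modules involved are modules for $p'$-groups.

Section~\ref{secPre} contains the preliminaries. In Section~\ref{secSets} we construct the tree, and in Section~\ref{secCodes} we prove Theorem~\ref{codes}. Section~\ref{secChief} deals with a single chief factor, and Section~\ref{secMain} proves Theorem~\ref{main}. We close with some questions in Section~\ref{secFinal}.

\section{Preliminaries}\label{secPre}

All groups and structures are finite. A group is a structure with a ternary relation for multiplication. If $H$ acts on a set or group $U$, then $(H,U)$ is the two-sorted structure with the group operations and the action. The \emph{$\CL^k$-type} of a tuple is the set of formulas of $\CL^k$ that it satisfies. In a finite structure each type is defined by one formula.

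\emph{Bounded} means bounded by an absolute constant. A relation or element is \emph{definable} if it is defined by a counting formula with a bounded number of variables. The length of the formula is unrestricted. We use three standard facts, see~\cite{otto}.
\begin{enumerate}[(D1)]
\item Suppose that relations $R_1,R_2,\dots$ have bounded arity and each is definable from the earlier ones. Since variables can be reused, all of them are definable, with a bound independent of the length of the sequence.
\item A structure is \emph{interpretable} in another if its sorts are quotients of definable sets of tuples of bounded length by definable equivalences, and its relations are definable. A formula of $\CL^k$ then translates into one with $O(k)$ variables. We only nest boundedly many interpretations.
\item If $\mathfrak A\equiv_{k+c}\mathfrak B$, then for each $c$-tuple $\bar a$ there is $\bar b$ with $(\mathfrak A,\bar a)\equiv_k(\mathfrak B,\bar b)$.
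\end{enumerate}
By (D1), transitive closures, values of group words, generated subgroups and normal closures are definable, by formulas depending only on the size of the structure and on the word. Hence so are the subgroups $O_p$, $O_{p'}$, $O^p$, $O^{p'}$, the Fitting subgroup, the solvable radical and the socle; compare~\cite{bs2}. Homogeneous components of a semisimple module are definable too, because irreducible submodules are cyclic, and two distinct ones are isomorphic exactly when their sum contains a third.

For $k\ge3$ the types $\tp(x,y)$ of pairs form a \emph{coherent configuration}. That is, $\tp(x,y)$ determines $\tp(y,x)$, whether $x=y$, and the number of $z$ with prescribed $\tp(x,z)$ and $\tp(z,y)$. We call these types \emph{colours}, and say that $z$ \emph{separates} $x$ and $y$ if $\tp(x,z)\ne\tp(y,z)$. A coherent configuration is \emph{primitive} if the diagonal is one colour and every other colour is a connected graph.

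In an A-group $G$ we have $Z(G)\cap[G,G]=1$, see~\cite[VI.14.3]{huppert}. So the generalized Fitting subgroup is $F^*(G)=F(G)\times E$, where $F(G)$ is abelian and $E$ is a direct product of nonabelian simple groups, and $C_G(F^*(G))=F(G)$. By~\cite{walter,broshi}, every nonabelian simple A-group is $J_1$ or some $\mathrm{PSL}_2(q)$. Moreover, if $R$ is the solvable radical of $G$, then $G/R$ is solvable modulo its socle.

A \emph{base} of a permutation group is a tuple with trivial pointwise stabilizer. We need the following results; parts 2--4 depend on the classification of finite simple groups.

\begin{proposition}\label{known}
\begin{enumerate}
\item {\rm\cite{babai}} In a primitive coherent configuration on $m$ points with at least three colours, any two distinct points are separated by at least $(\sqrt m-1)/2$ points.
\item {\rm\cite{seress}} If a primitive group of degree greater than $32$ does not contain the alternating group, then some subset has trivial setwise stabilizer.
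\item {\rm\cite{hp}} A $p'$-subgroup of $\mathrm{GL}_d(p)$ has a base of two vectors.
\item A simple A-group is $2$-generated, and has a base of bounded size in every nontrivial transitive action.
\end{enumerate}
\end{proposition}

For the bound in part~4, pass to a primitive quotient of the action, of degree $m$. The listed groups $S$ satisfy $|S|\le m^3$, and by~\cite{hlm} there is a base of size at most $2\log|S|/\log m+24$.

For an abelian $p$-group $P$, written additively, put $P[p^t]=\{x\in P\mid p^tx=0\}$. The quotients $p^tP/p^{t+1}P$ are the \emph{layers} of $P$.

\begin{lemma}\label{modules}
Let a $p'$-group $L$ act on abelian $p$-groups $P,P',Q$, and let $\alpha:P\to Q$ and $\alpha':P'\to Q$ be $L$-homomorphisms. Suppose that corresponding layers of $P$ and $P'$ are isomorphic $L$-modules and that $\alpha(P[p^t])=\alpha'(P'[p^t])$ for all $t$. Then there is an $L$-isomorphism $\phi:P\to P'$ with $\alpha'\phi=\alpha$.
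\end{lemma}
\begin{proof}
By~\cite[Theorem~5.2.2]{gorenstein}, we have $P=\bigoplus_tP_t$, where the submodule $P_t$ is free over $\mathbb Z/p^t\mathbb Z$. By averaging, $P_t$ is projective over $(\mathbb Z/p^t\mathbb Z)L$, so it is determined by $P_t/pP_t$. These semisimple modules are determined by the layers. Hence $P\simeq P'$.

By projectivity, $\alpha|_{P_t}$ lifts to a map $P_t\to P'[p^t]$. This gives $f:P\to P'$ with $\alpha'f=\alpha$, and symmetrically $f':P'\to P$ with $\alpha f'=\alpha'$. By Fitting's lemma $P=I\oplus N$, where $f'f$ is invertible on $I$ and nilpotent on $N$. Likewise $P'=I'\oplus N'$ for $ff'$. Then $f$ maps $I$ isomorphically onto $I'$, and $\alpha(N)=\alpha'(N')=0$. By the Krull--Schmidt theorem $N\simeq N'$. Take $\phi$ to be the sum of $f|_I$ and any such isomorphism.
\end{proof}

\section{Structures with a sort for subsets}\label{secSets}

A \emph{set structure on $V$} is a structure that has $V$ and its power set among its sorts, and membership among its relations. We show that boundedly many subsets suffice to define a tree that accounts for all its binary relations on $V$.

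\subsection{Storing labels}

A family of nonempty sets is \emph{laminar} if any two members are disjoint or nested.

\begin{lemma}\label{store}
Let $\mathcal L$ be a laminar family of subsets of $V$. Suppose that integers $m(x)$, $x\in\mathcal L$, satisfy $2\le m(x)\le2|x|$, and that $|y|\ge m(x)|x|$ whenever $x\subsetneq y$ in $\mathcal L$. Let $\lambda(x)$ be integers with $0\le\lambda(x)<m(x)^\ell$. Then there are $O(\ell)$ subsets $S_i\subseteq V$ such that $\lambda(x)$ is a fixed function of $|x|$, $m(x)$ and the numbers $|x\cap S_i|$.
\end{lemma}
\begin{proof}
Put $q(x)=\lceil m(x)^{1/4}\rceil$, so that $\lambda(x)$ has at most $4\ell$ digits in base $q(x)$. We treat separately each digit, and each of the twelve subfamilies given by the residue of $\lfloor\log_2|x|\rfloor$ modulo $12$. So we may assume that $\lambda(x)<q(x)$, and that $|y|/|x|\ge2^{11}$ for $x\subsetneq y$. Since $q(x)+1\le3m(x)^{1/4}\le4\sqrt{|x|}$, for such a pair we have
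\begin{equation}\label{ratio}
|y|/|x|\ge\sqrt{2^{11}m(x)}\ge4(q(x)+1)^2.
\end{equation}
Put $\delta(x)=\lfloor16\sqrt{|x|}/(q(x)+1)\rfloor$. Then $\delta(x)\ge4$, and therefore $\delta(x)-1\ge8\sqrt{|x|}/(q(x)+1)$.

We find weights $w:V\to\{0,\dots,16\}$ such that $w(x)=\sum_{v\in x}w(v)$ satisfies
\begin{equation}\label{window}
\lfloor w(x)/\delta(x)\rfloor\equiv\lambda(x)\pmod{q(x)}
\end{equation}
for all $x\in\mathcal L$. This suffices, as $w$ is a sum of $16$ indicator functions. We claim that for each $y\in\mathcal L$, the weightings of $y$ that satisfy~\eqref{window} for all members $x\subseteq y$ attain $\delta(y)$ consecutive totals.

Argue by induction. Each maximal member $x\subsetneq y$ contributes an interval of totals of length $\delta(x)-1$, which is at least $16|x|/\sqrt{|y|}$ by~\eqref{ratio}. Each remaining point of $y$ contributes an interval of length $16$. So before~\eqref{window} is imposed on $y$, the totals fill an interval of length at least $16\sqrt{|y|}\ge(q(y)+1)\delta(y)$. It contains $q(y)$ successive intervals of the form $[i\delta(y),(i+1)\delta(y))$, and one of them satisfies~\eqref{window}. This proves the claim, which we apply to the maximal members of $\mathcal L$.
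\end{proof}

\subsection{Saturated expansions}

Fix $\ell=100$ and a sufficiently large constant $k$. In the rest of this section, types are $\CL^k$-types and \emph{$k$-definable} means defined by a formula of $\CL^k$. The constructions below use a bounded number of variables, independent of $k$, on top of $k$-definable unary and binary relations. Renaming variables shows that their results are again $k$-definable.

We expand a set structure on $V$ step by step, by unary predicates on subsets. Types always refer to the current expansion. We maintain a laminar family of \emph{nodes}, which at first consists of $V$ and the singletons. The \emph{parent} of a node is the least node properly containing it. The \emph{class} of a node is the set of nodes with the same parent and the same type. A node is \emph{free} if its class has at least two elements. Nodes of the same type have equal sizes, and so do their classes. There are two kinds of steps.

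\smallskip\noindent\emph{Grouping.} Let $N$ be the set of free nodes of one type. Suppose that a $k$-definable equivalence on $N$ divides each class into at least two parts, each with at least two elements. Add the unions of the parts as new nodes, with a new predicate for them.

\smallskip\noindent\emph{Labelling.} Let $N$ be a nonempty union of types of free nodes. For $x\in N$ with class $X$, put $m(x)=\min(|X|,2|x|)$. Choose labels $0\le\lambda(x)<m(x)^\ell$ and add a predicate for each value of the label. This step is allowed only if no node of $N$ is free afterwards.

\smallskip
Types only get finer, so a node that is not free never becomes free and never changes its parent. In particular, each node is labelled at most once. A laminar family has at most $2|V|$ members, so the process stops. We call the result a \emph{saturated} expansion.

\begin{lemma}\label{params}
All predicates of a saturated expansion are definable in the original structure, with boundedly many subsets of $V$ as parameters.
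\end{lemma}
\begin{proof}
When $x$ is labelled, its parent has size at least $m(x)|x|$, and this parent is final. Hence Lemma~\ref{store} applies to the family of all labelled nodes. Take its subsets as parameters. A grouping step is definable from the earlier predicates. In a labelling step, $N$ and $m(x)$ are definable from the earlier predicates, and the labels are then recovered by counting. Now use (D1).
\end{proof}

The parameters are chosen only after the process has stopped. They are not part of the expansion and do not affect its types.

\begin{lemma}\label{sat}
The following hold in a saturated expansion.
\begin{enumerate}
\item If $x$ is free with class $X$, then $|X|>(2|x|)^{100}$.
\item Let $N$ be a nonempty union of types of free nodes, with a $k$-definable partition into unions of classes. Then some part $N_0$ contains two distinct nodes of one class that are separated by fewer than $|N_0|^{1/6}$ nodes of $N_0$.
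\item All ordered pairs of distinct nodes of one class have the same colour.
\end{enumerate}
\end{lemma}
\begin{proof}
If part~1 fails, then $|X|\le m(x)^\ell$, and we can label each class of this type with distinct labels.

Suppose that part~2 fails. Let $x\ne x'$ lie in one class in $N_0$, so that they are separated by $d\ge|N_0|^{1/6}$ nodes of $N_0$. By averaging, there is a set $\Sigma$ of colours that contains exactly one of $\tp(x,z)$ and $\tp(x',z)$ for at least $d/2$ nodes $z\in N_0$. For a random subset $T\subseteq N_0$, compare the number of $z\in T$ with $\tp(x,z)\in\Sigma$ to the corresponding number for $x'$. By the usual bound on binomial coefficients, they agree with probability at most $(d/2)^{-1/2}\le|N_0|^{-1/24}$; here we used $|N_0|>2^{100}$. For $100$ independent subsets, all the numbers agree with probability less than $|N_0|^{-4}$. So some choice of $100$ subsets distinguishes all such pairs. Make this choice in every part, and use the membership bits as labels. This is a labelling step, a contradiction.

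For part~3, the colours on a class $X$ of free nodes form a coherent configuration. It is primitive, since the components of a disconnected colour would allow a grouping step. If it has three or more colours, then so does every class of this type. Proposition~\ref{known}~(1) then contradicts part~2, with the classes as parts.
\end{proof}

\subsection{The tree}

A \emph{tree} $\cT$ on $V$ is a colouring of $V$ together with a chain of successively finer partitions $\cP_0,\dots,\cP_h$, from $\{V\}$ to the partition into singletons. The members of $\cP_j$ are the \emph{cells} of level $j$. Each cell carries a coloured subtree. A \emph{family} of level $j$ is an isomorphism class of cells of level $j$ inside one cell of level $j-1$, its \emph{parent}. The group $\Aut(\cT)$ is built from the symmetric groups on the families by direct and wreath products. The isomorphism type of a cell is definable by recursive counting. Hence a tree is described up to isomorphism with boundedly many variables, and the orbits of $\Aut(\cT)$ on points and on pairs are definable in it.

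\begin{proposition}\label{tree}
A saturated expansion has a $k$-definable tree $\cT$ on $V$ with the following properties.
\begin{enumerate}
\item Every $k$-definable binary relation on $V$ is invariant under $\Aut(\cT)$.
\item For each family $\cF$ with $|\cF|>1$, inclusion gives a bijection from some class $X$ of free nodes onto $\cF$. Every class of the same type corresponds in this way to an image of $\cF$ under $\Aut(\cT)$.
\end{enumerate}
\end{proposition}
\begin{proof}
Colour the points by their types. We construct $\cP_j$ so that each cell is a disjoint union of nodes of pairwise different types, its \emph{constituents}. Both $\cP_j$ and the set of its constituents will be $k$-definable. The cell $V$ is its own constituent.

Let $C\in\cP_j$. A \emph{top node} of $C$ is a node that is maximal among the free nodes properly contained in a constituent. Its class is a \emph{top class}. Two nodes of the same type inside constituents of $C$ have ancestors of the same types. So they lie in the same constituent, and their lines of descent agree until they reach a free node. It follows that a top class contains all nodes of its type in $C$, and that a point in no top node is the only point of its type in $C$. Lying in the same cell is $k$-definable, so coherence also holds for counts taken inside $C$. Whenever we apply Lemma~\ref{sat}~(2) below, the parts are given by the cells of level $j$; the relevant counts are the same in all parts.

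\smallskip\noindent\emph{Step 1. If $X\ne Y$ are top classes, then either $X\times Y$ has one colour, or it has two and one of them is a bijection.}

Suppose there are several colours, and take one whose $X\times Y$ incidence matrix $M$ has row sums $a\le|Y|/2$. By Lemma~\ref{sat}~(3), we have $MM^T=(a-\lambda)I+\lambda J$, where $J$ is the all-ones matrix. The column sums are equal and positive, so the rows are not all equal and $a>\lambda$. Hence $MM^T$ is nonsingular and $|X|\le|Y|$. By symmetry $|X|=|Y|=m$, and then $\lambda=a(a-1)/(m-1)\le a/2$.

If $a>1$, then $\lambda\ge1$ and $a\ge\sqrt m$. Two nodes of $X$ are then separated by at least $2(a-\lambda)\ge\sqrt m$ nodes of $Y$, and vice versa. This contradicts Lemma~\ref{sat}~(2) with $N_0=X\cup Y$. So $M$ is a bijection, and by Lemma~\ref{sat}~(3) the remaining pairs have one colour.

\smallskip
Call two top nodes \emph{linked} if they are equal or matched by such a bijection. A composition of these bijections is $k$-definable, so Step~1 and Lemma~\ref{sat}~(3) show that this is an equivalence relation. The cells of $\cP_{j+1}$ inside $C$ are the unions of its equivalence classes, with the top nodes as constituents, and the remaining singletons. Constituents of size greater than one shrink at each level, so we eventually reach the partition into singletons. Call two nodes \emph{remote} if they lie inside top nodes of $C$ that are not linked.

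\smallskip\noindent\emph{Step 2. Let $X,Y$ be top classes, possibly equal. Let $Z$ be the set of all nodes of one type inside members of $X$, and let $Z'$ be such a set for $Y$. Then all remote pairs in $Z\times Z'$ have one colour.}

Put $\mu=\max(|X|,|Y|)$, and let $x\in X$, $y\in Y$. By Lemma~\ref{sat}~(1), we have $|x|,|y|<\mu^{1/100}$ and $|Z\cup Z'|\le\mu^2$.

Suppose first that $|X|,|Y|\ge\sqrt\mu$. Take a counterexample $Z,Z'$ with the least sum of depths below $X$ and $Y$. We show that the nodes of $Z$ are free, and that two distinct nodes of one class in $Z$ are separated by at least $\mu^{1/3}$ nodes of $Z'$. The same holds with $Z$ and $Z'$ exchanged, which contradicts Lemma~\ref{sat}~(2).

Assume $Z\ne X$, and let $K\subseteq Z$ be a class with parent $\nu$. By minimality, all remote pairs consisting of such a parent and a node of $Z'$ have one colour. Hence for every $z'\in Z'$ remote from $\nu$, all colours of remote pairs in $Z\times Z'$ occur in $K\times\{z'\}$. So $|K|\ge2$, and each such $z'$ separates some pair in $K$. There are at least $|Y|-1$ such $z'$ and at most $|x|^2$ pairs. By Lemma~\ref{sat}~(3), all pairs in $K$ are separated by equally many nodes of $Z'$, hence by at least $(|Y|-1)/|x|^2\ge\mu^{1/3}$ of them.

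Assume $Z=X$. Then $Z'\ne Y$ by Step~1 and Lemma~\ref{sat}~(3). Choose a colour of remote pairs for which every $z'\in Z'$ has $b\le|X|/2$ neighbours in $X$. By the previous paragraph applied to $Z'$, each node of $X$ has a neighbour inside every member of $Y$ remote from it. So it has $a\ge|Y|-1$ neighbours. Two distinct nodes of $X$ have $a(b-1)/(|X|-1)\le a/2$ common neighbours, and are therefore separated by at least $a\ge\mu^{1/3}$ nodes. This finishes the first case.

Now suppose that $|Y|<\sqrt{|X|}$, so that $|Z'|<|X|$. By the first case, applied to $X$ and $X$, all remote pairs in $Z\times Z$ have one colour. Take the incidence matrix of a colour in $Z\times Z'$, and select one row from each member of $X$. Their Gram matrix has the form $(a-\lambda)I+\lambda J$ and is singular, so these rows are equal. Since the selection was arbitrary, all rows are equal. Every column is nonzero, so the colour is all of $Z\times Z'$. Step~2 is proved.

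\smallskip
Let $u\ne w$ be points, and let $j$ be the last level at which they share a cell. Then $\tp(u,w)$ is determined by $j$ and the types of $u$ and $w$. Within one cell, this follows from Step~2, or from the uniqueness of a point that lies in no top node. It is independent of the cell, since the type of $u$ determines the colours leaving $u$. This proves part~1.

Cells of level $j+1$ inside $C$ that come from the same top classes contain points of the same type, so they are isomorphic. Any other two cells inside $C$ have no point colour in common. This identifies the families. Points of the same type lie in one orbit of $\Aut(\cT)$, and part~2 follows.
\end{proof}

\begin{corollary}\label{binary}
There is a constant $k_1$ such that if set structures on $V$ and $V'$ satisfy the same sentences of $\CL^{k_1}$, then some bijection $V\to V'$ preserves all their unary and binary relations on points.
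\end{corollary}
\begin{proof}
Saturate the first structure. By Lemma~\ref{params}, its tree $\cT$ is definable from boundedly many parameters. By (D3), the same formulas with suitable parameters define a tree $\cT'\simeq\cT$ on $V'$. Each of the given relations is a union of orbits of $\Aut(\cT)$, so it is definable in $\cT$. The sentence expressing this also holds in the second structure. Hence any isomorphism $\cT\to\cT'$ will do.
\end{proof}

\section{Systems of codes}\label{secCodes}

We begin with a single code, using a version of information sets for group codes.

\begin{lemma}\label{onecode}
There is a constant $k_2$ with the following property. Consider two code systems with one code each, expanded by any unary and binary relations on points. If they satisfy the same sentences of $\CL^{k_2}$, then some equivalence between them preserves the added relations.
\end{lemma}
\begin{proof}
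For each alphabet $H$, fix a composition series $H=H^0>\dots>H^r=1$, and transversals for $H^i$ in $H^{i-1}$ that contain $1$. Each letter is uniquely a product $t_1\cdots t_r$ of elements of these transversals, its \emph{digits}. Order $V$ arbitrarily. This orders the digit positions $(v,i)$ and gives a composition series $W^0>W^1>\cdots$ of $\prod_vH_v$. Two words have the same first $j$ digits exactly when they lie in the same left coset of $W^j$.

Let $D$ be the first code. The codewords that are trivial before $v$ form a normal subgroup of $D$, so their projection to $H_v$ is subnormal. Hence the image of $D\cap W^{j-1}$ in the simple group $W^{j-1}/W^j$ is trivial or everything. In the latter case call $j$ a \emph{pivot}. If two codewords agree before a position that is not a pivot, they also agree at that position. So a codeword is determined by its pivot digits, and comparing orders shows that all choices of pivot digits occur. Let $d(j,t)$ be the codeword with digit $t$ at the pivot $j$ and $1$ at the other pivots. It agrees with the identity before $j$, so it lies in $tW^j$. Therefore these words generate $D$.

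Since $2^r\le|H|$, the set of pivots can be encoded by one word, which we take as a parameter. The words $d(j,t)$ are definable from it, without the order on $V$. So are the binary relations
\[
R_{i,t,a}=\{(v,u)\mid (v,i)\text{ is a pivot and }d((v,i),t)_u=a\}.
\]
By (D3), a suitable word in the second system defines codewords of $D'$ and relations $R'_{i,t,a}$ in the same way. Corollary~\ref{binary} gives a bijection preserving these relations, the colours and the added relations. It maps the generators of $D$ into $D'$, and $|D|=|D'|$.
\end{proof}

Next we need a fact about groups acting on trees. For $\Delta\le\Aut(\cT)$, let $\Delta_j$ be the kernel of its action on $\cP_j$, and let $\Delta_C$ be the stabilizer of a cell $C$. A group is \emph{large} on a set if it induces at least the alternating group on it.

\begin{lemma}\label{large}
Let $\Gamma=\Aut(\cT)$, where every family of $\cT$ has size $1$ or at least $8$. Suppose that $\Delta\le\Gamma$ has the same orbits on $V\times V$ as $\Gamma$, and that $\Delta_C$ is large on every family with parent $C$. Then for every $j\ge1$, the group induced by $\Delta_{j-1}$ on $\cP_j$ contains $\prod\Alt(\cF)$, where $\cF$ runs over the families of level $j$.
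\end{lemma}
\begin{proof}
We use induction on $j$. Let $\cF$ be a family of level $j$ with $|\cF|>1$ and parent $C$. For $i<j$, let $C_i$ be the cell of level $i$ containing $C$. We start with an observation.

\smallskip\noindent$(*)$ \emph{Let $\cG$ be a family of level $i\le j$ other than $\cF$, with $C_i$ deleted if it belongs to it. Let $K\le\Delta_{i-1}$ be a normal subgroup of $\Delta_C$ that is large on $\cF$. Then there is no $K$-equivariant bijection $\cF\to\cG$.}

\smallskip
Indeed, such a bijection would be unique, since $\Alt(\cF)$ has trivial centralizer. It would thus be preserved by $\Delta_C\cap\Delta_{C'}$, where $C'$ is the parent of $\cG$. But the cells of $\cF$ and $\cG$ are disjoint, so $\cF\times\cG$ lies in one orbit of $\Gamma$, hence of $\Delta$. An element taking one pair of $\cF\times\cG$ to another fixes $C$ and $C'$. So $\Delta_C\cap\Delta_{C'}$ is transitive on $\cF\times\cG$, a contradiction.

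We claim that $K_i=\Delta_i\cap\Delta_C$ is large on $\cF$ for all $i<j$. This holds for $i=0$. Suppose that $K_{i-1}$ is large and $K_i$ is not. Being normal, $K_i$ then acts trivially on $\cF$. By the induction hypothesis, $\Delta_i$ and $\Gamma_i$ have the same orbits on $\cP_{j-1}$. So every element of $\Delta_{i-1}$ fixing $C_i$ can be multiplied by an element of $\Delta_i$ so as to fix $C$. Using the hypothesis again, we see that $K=[K_{i-1},K_{i-1}]$ induces on $\cP_i$ exactly $\prod\Alt(\cG)$, where $\cG$ runs over the families of level $i$ with $C_i$ deleted. The action of $K$ on $\cF$ factors through this product, so it is given by an isomorphism of one factor onto $\Alt(\cF)$. In degree greater than $6$, such an isomorphism is induced by a bijection. This contradicts $(*)$ and proves the claim.

Thus $K=[\Delta_{j-1},\Delta_{j-1}]$ induces a subdirect product of the groups $\Alt(\cF)$ of level $j$. In a proper subdirect product of nonabelian simple groups, two of the projections differ by an isomorphism. This is excluded by $(*)$ with $i=j$.
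\end{proof}

\begin{proof}[Proof of Theorem~\ref{codes}]
Let $\fS$ and $\fS'$ be code systems satisfying the same sentences with sufficiently many variables. Saturate $\fS$ for a constant $k\ge k_2+2$. Let $\cT$ be the tree of Proposition~\ref{tree}, and put $\Gamma=\Aut(\cT)$. Its families have size $1$ or more than $2^{100}$. Fix a code $D$ of $\fS$, and let $\Delta$ be its stabilizer in $\Gamma$. We prove that $\Delta=\Gamma$.

Apply Lemma~\ref{onecode} to two copies of $D$, each expanded by $\cT$ and a pair of subsets. This shows that
\begin{equation}\label{orbits}
\text{two pairs of subsets of $V$ with the same type are conjugate under $\Delta$.}
\end{equation}
So the orbits of $\Delta$ on $V\times V$ are unions of types. By Proposition~\ref{tree}~(1), they are the orbits of $\Gamma$. In particular, $\Delta_C$ is $2$-transitive on each nontrivial family $\cF$ with parent $C$.

Suppose that it is not large on $\cF$. The same then holds for all images of $\cF$ under $\Gamma$, since they are images under $\Delta$. In each of them, use Proposition~\ref{known}~(2) to choose a set of cells whose stabilizer in the induced group is trivial. Label the corresponding nodes from Proposition~\ref{tree}~(2) by $1$, and the other nodes of this type by $0$. A labelled node $x$ now defines two subsets: its cell in the family, and the union of the chosen cells of that family. For distinct nodes of one class, these pairs are not conjugate under $\Delta$, so by~\eqref{orbits} they have different types. We have found a labelling step, contrary to saturation. Hence Lemma~\ref{large} applies to $\Delta$.

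We show that $\Gamma_j\le\Delta$ by downward induction, starting from $\Gamma_h=1$. Suppose that $\Gamma_j\le\Delta$, and let $\cF$ be a family of level $j$ and size $m>1$. Identify its cells with each other by isomorphisms of subtrees. This gives a subgroup $\Sym(m)\le\Gamma_{j-1}$, and a decomposition $\prod_vH_v=B\times A^m$ in which $\Sym(m)$ permutes the last $m$ factors. By Lemma~\ref{large}, we have $\Alt(m)\le\Delta\Gamma_j=\Delta$. Consequently, if a codeword has two trivial components in $A^m$, then all its images under $\Sym(m)$ lie in $D$.

Let $w=(w_0;w_1,\dots,w_m)\in D$, and put $a=w_2w_1^{-1}$ and $b=w_4w_3^{-1}$. Then $D$ contains, in turn,
\begin{align*}
y=w^{(12)(34)}w^{-1}&=(1;a,a^{-1},b,b^{-1},1,\dots,1),\\
y\,(y^{(15)})^{-1}&=(1;a,1,1,1,a^{-1},1,\dots,1),\\
w^{(12)}w^{-1}&=(1;a,a^{-1},1,\dots,1).
\end{align*}
Hence $w^{(12)}\in D$ and $\Sym(m)\le\Delta$. These symmetric groups generate $\Gamma_{j-1}$ together with $\Gamma_j$. So $\Delta=\Gamma$, and every code of $\fS$ is invariant under $\Gamma$.

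By Lemma~\ref{params} and (D3), there is a tree $\cT'$ on $V'$ with $(\fS,\cT)\equiv_{k_2}(\fS',\cT')$. For each $\alpha$, Lemma~\ref{onecode} gives an isomorphism $\cT\to\cT'$ carrying $D_\alpha$ onto $D'_\alpha$. Any two isomorphisms $\cT\to\cT'$ differ by an element of $\Gamma$. So each of them carries every $D_\alpha$ onto $D'_\alpha$.
\end{proof}

\section{Chief factors}\label{secChief}

The alphabets of our code system will be the groups induced on chief factors. In this section we give names to their elements, using boundedly many parameters from the chief factor itself.

\begin{lemma}\label{perm}
Let an A-group $H$ act transitively on $\Omega$. After boundedly many suitable subsets of $\Omega$ are added as predicates, every point is definable in $(H,\Omega)$.
\end{lemma}
\begin{proof}
Consider a strictly increasing chain of definable $H$-invariant partitions, from the singletons to $\{\Omega\}$. A \emph{section} is the set of blocks of one partition inside a block of the next. It suffices to prove the lemma for each section, with the group induced on it. Indeed, subsets of the sections amount to a bounded label on each block. Lemma~\ref{store}, with $m=2$, stores these labels in boundedly many subsets of $\Omega$, and the blocks are then defined from the top down. We use this reduction twice.

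First take the orbits of the terms of the socle series of $H$. On each section, one term induces a transitive direct product of simple groups, some of which may have prime order. So we may assume that $H$ is such a product.

Choose simple factors $S_1,\dots,S_r$ such that the orbit partitions $\cQ_i$ of $S_1\cdots S_i$ increase strictly and $\cQ_r=\{\Omega\}$. We make this chain definable. Fix a point $x$, and let $B_i$ be its block in $\cQ_i$. Choose generators $a_i,b_i$ of $S_i$ that both move $B_{i-1}$; if only $a_i$ does, replace $b_i$ by $b_ia_i$. Put $y_i=x^{a_i}\in B_i\setminus B_{i-1}$. For $i\ge2$, choose $z_i$ with $(y_i,z_i)\in(x,y_{i-1})^H$. The points $y_i$ and $z_i$ first share a block in $\cQ_{i-1}$, so $z_i\in B_i\setminus B_{i-1}$. Add the predicates $\{x\}$, $\{y_1\}$, $Y=\{y_1,\dots,y_r\}$ and $Z=\{z_2,\dots,z_r\}$.

Suppose that $j\ge i\ge2$ and $(y_j,z_{j'})\in(x,y_{i-1})^H$. These two points first share a block in $\cQ_{i-1}$. Hence $z_{j'}\in B_j\setminus B_{j-1}$, which gives $j'=j$ and then $j=i$. So $y_i$ is definable from $y_1,\dots,y_{i-1}$. Three more predicates define the points $x^{b_i}$ in the same way. Now $\cQ_i$ is definable, as the finest $H$-invariant partition in which $x$ shares a block with $x^{a_j}$ and $x^{b_j}$ for all $j\le i$.

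By the reduction, we may assume that $H$ is faithful and has a transitive simple normal subgroup $S=\langle a,b\rangle$. Let $\beta$ be a base of $S$ of bounded size. If $h\in H$ fixes $\gamma=(\beta,\beta^a,\beta^b)$, then $a^h$ and $a$ agree on $\beta$, so $a^h=a$. Likewise $b^h=b$. Thus $h$ centralizes a transitive group and fixes a point, whence $h=1$. So $\gamma$ is a base of $H$. The points of $\gamma,\gamma^a,\gamma^b$ therefore define $a$ and $b$, and hence all points of $\Omega$.
\end{proof}

\begin{proposition}\label{chief}
Let $U$ be a chief factor of an A-group $G$, and let $H=G/C_G(U)$. Then all elements of $(H,U)$ are definable from one tuple of boundedly many elements of $U$.
\end{proposition}
\begin{proof}
Since $H$ acts faithfully, it suffices to define the elements of $U$. Suppose that $U$ is nonabelian, and let $\Omega$ be the set of its simple factors. Every subset of $\Omega$ is the support of an element of $U$. So by Lemma~\ref{perm}, boundedly many elements define all the factors. Two more elements, whose components generate each factor, complete the tuple.

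Now let $U$ be a $p$-group. It is centralized by the Sylow $p$-subgroups of $G$, so $H$ is an irreducible linear $p'$-group. Put $U^0=U$. Given $U^j$, let $H^j$ be the group induced on it by its stabilizer, and let $U^{j+1}$ be a homogeneous component of $U^j$ under $F^*(H^j)$. Stop when $U^{j+1}=U^j$. A nonzero vector of the last subspace defines the whole sequence. By Clifford's theorem, each $H^j$ is irreducible, and the translates of the last subspace form a direct decomposition of $U$. As before, Lemma~\ref{perm} makes every summand definable. Parameters for different summands can be added together and recovered by projection. So we may assume that $U$ is homogeneous under
\[
F^*(H)=F\times S_1\times\dots\times S_r,
\]
where $F=F(H)$ and the $S_i$ are nonabelian simple. Then $F$ spans a field $\mathbb K$ of endomorphisms of $U$, and in particular $F$ is cyclic.

By Proposition~\ref{known}~(3), any element of $H$ is definable from four vectors, namely a base and its image. We may therefore use as parameters a generator of $F$ and elements $a,b,s$ of $S_1\times\dots\times S_r$, where $S_i=\langle a_i,b_i\rangle$ and each $s_i$ is an involution.

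If $r>0$, then $p$ is odd, and we order the factors as follows. By homogeneity, no $S_i$ fixes a nonzero vector. Over the algebraic closure, an irreducible constituent for $S_1\times\dots\times S_r$ is thus a tensor product of nontrivial modules, and $s_i$ has both eigenvalues $\pm1$ on the $i$-th of them. Hence all $2^r$ common eigenspaces of $s_1,\dots,s_r$ in $U$ are nonzero. Choose $z_j\ne0$ negated by $s_1,\dots,s_j$ and fixed by the other $s_i$, and take $z=z_1+\dots+z_r$ as a parameter. Then $s_i$ negates $z-z^{s_j}=2(z_j+\dots+z_r)$ exactly when $i\le j$. This defines the order.

All elements of $F^*(H)$ are now definable. So is every coset of $F=C_H(F^*(H))$, since it is determined by its action on $F^*(H)$. Take a nonzero vector $u$ as a parameter. The $\mathbb K$-line through $u^h$ depends only on $hF$, so it is definable. These lines span $U$, and some of them form a direct decomposition. One more vector, with a nonzero component in each of those lines, defines a $\mathbb K$-basis and hence every vector.
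\end{proof}

\section{Proof of Theorem~\ref{main}}\label{secMain}

Let $G$ be an A-group of order $n$. The formulas in this section depend only on $n$, and have the stated meaning in every A-group of that order.

For a prime $p$ dividing $n$, put
\[
K_p=O^{p'}(G),\qquad M_p=O^p(K_p),\qquad P_p=K_p/M_p.
\]
Thus $P_p$ is an abelian $p$-group on which the $p'$-group $G/K_p$ acts. A normal $p$-subgroup of $G$ is central in $K_p$. All $p$-elements of $M_p$ lie in $[M_p,M_p]$, which meets $Z(M_p)$ trivially. Therefore
\begin{equation}\label{embed}
O_p(G)\cap M_p=1.
\end{equation}
Applying this to the quotients of $G$, we see that every chief factor of $p$-power order is isomorphic, as a module, to a composition factor of $P_p$. It then also occurs in the semisimple module $P_p/pP_p$, which maps onto each layer.

Let $W_v$, $v\in V$, be the homogeneous components of all the modules $P_p/pP_p$, together with the minimal normal subgroups of $G/R$, where $R$ is the solvable radical. The set $V$ and the groups $W_v$ are interpretable in $G$, with $v$ represented by the nontrivial elements of $W_v$. Put $H_v=G/C_G(W_v)$. Every chief factor of $G$ occurs in some $W_v$, so
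\begin{equation}\label{fitting}
\bigcap_{v\in V}C_G(W_v)=F(G).
\end{equation}

Three elements of $G$ can hold a parameter for every $W_v$ at once.

\begin{lemma}\label{encode}
There is a definable function $(v,g,h,e)\mapsto\xi_v(g,h,e)\in W_v$ such that the resulting map $G^3\to\prod_vW_v$ is surjective.
\end{lemma}
\begin{proof}
If $W_v$ is nonabelian, let $\xi_v$ be the component of $eR$ in $W_v$ when $eR$ lies in the socle, and $1$ otherwise. The remaining values will depend only on $g$ and $h$.

Let $J=\langle a,b\rangle$ be a $p'$-group, and let $A$ be the relation module modulo $p$ of this generating pair. Following Gasch\"utz~\cite{gaschutz}, consider the exact sequence
\[
0\to A\to(\Fp J)^2\to\Fp J\to\Fp\to0,
\]
in which a relator is sent to its pair of Fox derivatives. The sequence splits, so $A\simeq\Fp J\oplus\Fp$. Choose a relator $\rho$ generating a free summand. Its derivatives $d_1,d_2$ generate a free direct summand of $(\Fp J)^2$, so $d_1e_1+d_2e_2=1$ for some $e_1,e_2\in\Fp J$. In any extension of a left $\Fp J$-module $W$ by $J$, preimages $g,h$ of $a,b$ satisfy
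\[
\rho(sg,th)=d_1s+d_2t+\rho(g,h),\qquad s,t\in W.
\]
This expression takes all values in $W$. Fix one such $\rho$ for each $p$ and each isomorphism type of $(J,a,b)$.

Let $W_v$ be a $p$-group. Let $Q_v$ be the kernel of the projection $K_p\to W_v$, and put $N_v/Q_v=O_{p'}(G/Q_v)$. Since $W_v$ is a normal Sylow subgroup of $G/Q_v$, we can identify $C_G(W_v)/N_v$ with $W_v$. Define $\xi_v=\rho(g,h)N_v$, where $\rho$ is the relator chosen for the images of $g,h$ in $H_v$ and the subgroup they generate. This is definable, since the isomorphism type of a generating pair is given by finitely many equations and inequations. The value depends only on $gN_v$ and $hN_v$.

Order the abelian $W_v$ by nondecreasing $|H_v|$. We give the $\xi_v$ their prescribed values in this order. Put $K=C_G(W_v)\cap\bigcap_{u<v}N_u$. The group induced on an abelian chief factor of $H_u$ has order less than $|H_u|$. So the irreducible constituent of $W_v$ is not a chief factor of $H_u$ for any $u\le v$. Nor does it occur in $W_u$ for $u<v$. Hence it is not a chief factor of $G/K$, which forces $KN_v=C_G(W_v)$. Multiplying $g$ and $h$ by elements of $K$, we can therefore give $\xi_v$ any value without changing the earlier ones.
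\end{proof}

Let $c$ and $k$ bound the numbers of parameters and variables in Proposition~\ref{chief}. By Lemma~\ref{encode}, a tuple of $3c$ elements of $G$ encodes a $c$-tuple $\bar u_v$ in each $W_v$. Call it \emph{good} if, for every $v$, the $G$-conjugates of $\bar u_v$ generate a chief factor $U_v\le W_v$, and all elements of $(H_v,U_v,\bar u_v)$ have distinct $\CL^k$-types. Good tuples exist by Proposition~\ref{chief}.

Fix a standard copy of each structure $(H,U,\bar u)$ that can arise in this way for groups of order $n$. Each element of this copy has a defining formula. Listing the multiplication and action tables in terms of these formulas describes the copy up to isomorphism, with boundedly many variables. Hence goodness is definable. For a good tuple, the unique isomorphism of $(H_v,U_v,\bar u_v)$ onto its standard copy is definable as well. We identify the two, and obtain a homomorphism
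\[
\pi:G\to\prod_vH_v
\]
for which the relations ``$\pi(g)_v=a$'' are definable.

We attach a code system to $G$ and a good tuple. The colour of $v$ is its standard copy together with, when $U_v$ is a $p$-group, the multiplicities of $U_v$ in all layers of $P_p$. The codes are $D=\pi(G)$ and
\[
D_{p,t}=\pi\bigl(\{g\in K_p\mid g^{p^t}\in M_p\}\bigr),\qquad p\mid n,\quad 0\le t\le\log_2n.
\]
They are images of normal subgroups of $G$, so their projections are normal.

\begin{lemma}\label{interpret}
This code system is interpretable in $G$, with the good tuple as parameters.
\end{lemma}
\begin{proof}
The multiplicities are given by the orders of the images of $W_v$ in the layers, so the colours are definable. Subsets of $V$ are represented by triples, as the supports of the elements in Lemma~\ref{encode}. The tuple $\bar u_v$ is a base of $H_v$, so $|H_v|\le|U_v|^c$. Fix a surjection $U^c\to H$ for each standard copy. By Lemma~\ref{encode}, every word is then represented by $3c$ elements of $G$, from which its letters are definable. Each code is the image under $\pi$ of a definable subgroup.
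\end{proof}

\begin{lemma}\label{recover}
If two A-groups $G$ and $G'$ of order $n$ have equivalent code systems for some good tuples, then $G\simeq G'$.
\end{lemma}
\begin{proof}
Identify the two systems. By~\eqref{fitting}, the maps $\pi$ and $\pi'$ are surjections onto the same group $D$, with kernels $F=F(G)$ and $F(G')$. Fix $p$. Put $\overline D_p=D/O^p(O^{p'}(D))$ and write $\overline D_p=Q\rtimes L$, where $Q$ is the normal Sylow $p$-subgroup. Put $G_p=G/M_pO_{p'}(F)$. Its normal Sylow $p$-subgroup is $P_p$, because $K_p\cap O_{p'}(F)\le M_p$. By~\eqref{embed}, the kernel of the induced surjection $G_p\to\overline D_p$ is an isomorphic image of $O_p(G)$.

By the Schur--Zassenhaus theorem, $L$ lifts to $G_p$. So $G_p=P_p\rtimes L$, and the surjection is given by an $L$-homomorphism $\alpha:P_p\to Q$ and the identity on $L$. In the same way, $G'_p=P'_p\rtimes L$ comes with a map $\alpha'$. For both groups, $D$ acts on $U_v$ through its $v$-th coordinate and the standard action. So the colours show that corresponding layers of $P_p$ and $P'_p$ are isomorphic $L$-modules. Both $\alpha(P_p[p^t])$ and $\alpha'(P'_p[p^t])$ equal the image of $D_{p,t}$ in $Q$. Lemma~\ref{modules} now gives an isomorphism $G_p\to G'_p$ commuting with the maps to $\overline D_p$.

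Finally, consider the natural map from $G$ to the fibre product
\[
\Bigl\{(d,(g_p)_p)\in D\times\prod_pG_p\Bigm| d\text{ and }g_p\text{ have the same image in }\overline D_p\text{ for all }p\Bigr\}.
\]
Its kernel lies in $F$ and meets every $O_p(G)$ trivially, so it is injective. The fibre product has order $|D|\prod_p|O_p(G)|=|G|$, so the map is an isomorphism. The same holds for $G'$, and the isomorphisms $G_p\to G'_p$ identify the two fibre products.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $G\equiv_kG'$ for a sufficiently large constant $k$. Then $|G'|=n$. Also $G'$ is an A-group, since boundedly many variables suffice to say that any two elements generating a subgroup of prime power order commute. Choose a good tuple in $G$ and a corresponding tuple in $G'$ by (D3). The latter is good, because goodness is definable. By Lemma~\ref{interpret} and (D2), the two code systems satisfy the hypothesis of Theorem~\ref{codes}. So they are equivalent, and $G\simeq G'$ by Lemma~\ref{recover}.
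\end{proof}

\section{Final remarks}\label{secFinal}

We have made no attempt to optimize the constant in Theorem~\ref{main}, and the proof gives a large one. It would be interesting to know its least value. Counting cannot be dispensed with, since without it abelian groups of order $n$ already require $\Omega(\log n)$ variables~\cite{gl}. We also do not estimate the quantifier depth of our formulas, which corresponds to the number of refinement rounds. It remains open whether bounded dimension and polylogarithmically many rounds suffice for all A-groups.

The proof of Theorem~\ref{codes} uses the group structure of the codes in two places. One is Lemma~\ref{onecode}, which identifies a single code, and the other is the passage from alternating to symmetric groups. We do not know whether the theorem remains true when the $D_\alpha$ are arbitrary sets of words. For a binary alphabet, this asks whether the Weisfeiler--Leman algorithm of bounded dimension, run on the power set of the vertex set, identifies every hypergraph.

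\end{document}
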